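\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\two}{\{0,1\}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\MCA}{\mathrm{MCA}}
\newcommand{\imp}{\Rightarrow}
\DeclareMathOperator{\rec}{rec}

\title[Local search with few occurrences]
{Lexicographic local search with few occurrences per variable}
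\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; Secondary 68R07, 90C27, 91A14}
\keywords{Local search, PLS-completeness, lexicographic Max-SAT,
  maximum constraint assignment, bounded occurrence}

\begin{document}

\begin{abstract}
We answer two questions of Scheder and Tantow by proving that it is
$\PLS$-complete to find a locally optimal assignment of a $3$-CNF formula
with lexicographic clause weights, even when every variable occurs in at
most five clauses. Five is the exact threshold: with four occurrences, a
local optimum can be found in polynomial time for clauses of any length.
The reduction stores a separate witness for each bit of the objective
value, and rests on a single rule, that each clause outweighs all later
clauses together. It also shows that maximum constraint assignment is
$\PLS$-complete for Boolean variables occurring in two constraints of
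arity three, and for three-valued variables occurring in three
constraints of arity two. This completes the classification of that
problem by arity, occurrence and domain size, apart from the case of
binary constraints on Boolean variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_1,\dots,C_N$ be a list of clauses. \emph{Lexicographic Max-SAT}
gives $C_s$ the weight $2^{N-s}$ and asks for a \emph{locally optimal}
assignment: one whose total weight of true clauses cannot be increased by
changing a single variable. Since
\begin{equation}\label{eq:dominance}
  2^{N-s}>\sum_{s<u\le N}2^{N-u},
\end{equation}
a change is an improvement exactly when the first clause whose value it
alters becomes true. Write $\Lex(k,q)$ for the restriction to clauses of
length at most $k$ and variables occurring in at most $q$ clauses.

The problem belongs to the class $\PLS$ of polynomial local search
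problems \cite{JPY88}. With arbitrary weights, it is $\PLS$-complete
already for clauses of length two \cite{SY91}. Lexicographic weights make
that case easy: go down the list, and keep each clause which is
satisfiable together with those already kept. This yields a global
optimum. Scheder and Tantow \cite{ST25} proved that hardness returns for
clauses of length four, and for length three if two variables may change
at once. They ask \cite[Section~5]{ST25} what happens for length three
with single changes, and whether their hardness result survives a bound
on the number of occurrences. We settle both questions.

\begin{maintheorem}\label{thm:lex}
Lexicographic Max-SAT is $\PLS$-complete for clauses of length at most
three and a bounded number of occurrences per variable.
\end{maintheorem}

Occurrence bounds have a longer history for general constraints. An
instance of \emph{maximum constraint assignment}, $(p,q,r)$-$\MCA$, has
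variables taking $r$ values and constraints on at most $p$ variables
each, with every variable in at most $q$ constraints. A constraint is a
table of nonnegative integers, written in binary. One seeks an assignment
for which no change of a single variable increases the sum of the
constraints. Krentel \cite{Kr89} proved $\PLS$-completeness for
$(p,q,r)=(4,3,3)$. Dumrauf and Monien \cite{DM13} improved this to
$(3,2,3)$, $(2,3,6)$ and $(6,2,2)$, and the theorem of Els\"asser and
Tscheuschner \cite{ET11} on Max-Cut gives $(2,5,2)$. To our knowledge,
these are the strongest published completeness results. Recent work
\cite{HHH26,KV26} studies the length of improving sequences in sparse
instances. Long sequences obstruct local search itself, but do not
obstruct other algorithms.

Our construction reaches the smallest possible parameters in each case
that it treats.

\begin{maintheorem}\label{thm:main}
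The following problems are $\PLS$-complete.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Lex(3,5)$.
\item $(3,2,2)$-$\MCA$.
\item $(2,3,3)$-$\MCA$.
\end{enumerate}
\end{maintheorem}

Part \textup{(i)} contains Theorem~\ref{thm:lex}, and \textup{(ii)} comes
from the same formula by grouping its clauses. The next result shows that
the fifth occurrence in \textup{(i)} is needed, unless every problem in
$\PLS$ can be solved in polynomial time.

\begin{maintheorem}\label{thm:four}
If every variable occurs in at most four clauses, then lexicographic
Max-SAT can be solved in polynomial time.
\end{maintheorem}

No bound on clause length is assumed here. Finding a global optimum is
NP-hard even with three occurrences, because satisfiability is
\cite{To84}. Together, the two theorems give the following classification.

\begin{maincorollary}\label{cor:classification}
Let $k,p,q,r\ge2$ be fixed.
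\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Lex(k,q)$ is solvable in polynomial time if $k=2$ or $q\le4$, and
  is $\PLS$-complete otherwise.
\item Suppose $(p,r)\ne(2,2)$. Then $(p,q,r)$-$\MCA$ is solvable in
  polynomial time if $p=q=2$, and is $\PLS$-complete otherwise.
\end{enumerate}
\end{maincorollary}

Our use of weights resembles the rigidity argument of Pelayo-G\'omez
\cite[Section~3]{PG26} for unfriendly partitions. There the vertices of a
tree receive weights so that each parent outvotes all the children
together, and a symmetric condition of local optimality becomes a rule
acting in one direction. Inequality \eqref{eq:dominance} has the same
effect on a whole circuit. A one-directional circuit is easy to evaluate,
however, so hardness needs feedback. We obtain it by giving some variables
two places in the list. Early clauses say when such a variable may be
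true, and late clauses say when it should be. Feedback acts only through
the late clauses. We use it to run a binary search on the objective
value, with one stored witness per bit.

Several ingredients have earlier sources. Dominating weights are standard
in $\PLS$ reductions, as is the resetting of a circuit by light control
signals \cite{Kr90,SY91}. Circuits which read some variables and bias
others appear in \cite{MT10,ET11}. Signals which may be switched on only
when their inputs justify it are familiar from constraint logic
\cite{HD05}, and binary search is the usual link between lexicographic
optima and NP queries \cite{Kr88}. What is new is the arrangement of the
witnesses. It removes the comparison of competing copies of a circuit on
which the reductions of \cite{SY91,ET11} depend.

Section~\ref{sec:network} describes the network of witnesses.
Sections~\ref{sec:clauses} and~\ref{sec:ternary} realize it by clauses
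and by binary constraints. Section~\ref{sec:four} contains the algorithm
and the classification, and Section~\ref{sec:scope} records the limits of
the results and a consequence for approximate equilibria.

\subsection*{Conventions}

We identify true with $1$ and false with $0$. No clause mentions a
variable twice. Clauses are often written as implications, so that
$a\imp b\vee c$ means $\neg a\vee b\vee c$. A \emph{$\PLS$-reduction}
consists of a polynomial-time map on instances and a polynomial-time map
which takes solutions back and sends local optima to local optima. All
the problems above are in $\PLS$, so only hardness needs proof.

We also use lists of arbitrary \emph{conditions} on finite-valued
variables, with the same weights as before. A change of one variable
\emph{repairs} a condition if it makes it true when it was false, and
\emph{breaks} it in the opposite case. By \eqref{eq:dominance},
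\begin{equation}\label{eq:rule}
 \parbox{0.8\textwidth}{at a local optimum, no change of one variable
 repairs a condition while breaking only later ones.}
\end{equation}
The domain of a variable can be enlarged by duplicating a value. Local
optima of the enlarged instance project to local optima of the original
one, so we may work with domains of size at most $r$.

\begin{remark}[Clauses of length exactly three]
Theorem~\ref{thm:main}\textup{(i)} also holds if short clauses are
forbidden. For each missing literal, take fresh variables $u,a,b$, add
$u$ to the short clause, and put the four clauses
$\neg u\vee(\neg)a\vee(\neg)b$ at the head of the list. If $u=1$, one of
these is false, and changing $u$ contradicts \eqref{eq:rule}. Thus $u=0$
at every local optimum. No new variable occurs more than five times.
\end{remark}

\section{A network of witnesses}\label{sec:network}

We reduce from the following problem, which is $\PLS$-complete by
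Johnson, Papadimitriou and Yannakakis \cite{JPY88}. Given a Boolean
circuit computing
\[
 f\colon\two^n\to\{0,\dots,2^m-1\},
\]
find a \emph{local maximum}: a point $x$ with $f(x')\le f(x)$ whenever
$x'$ differs from $x$ in one bit. Let $S(x)$ be the first neighbour of
$x$ with a larger value, or $x$ itself if there is none. A circuit for
$S$ can be constructed in polynomial time.

\subsection{One witness for each bit}

For $z\in\two^m$, put $\langle z\rangle=\sum_i z_i2^{m-i}$. For
$1\le j\le m$, define the test
\[
 V_j(z_1,\dots,z_{j-1},x)=1
 \quad\Longleftrightarrow\quad
 f(x)\ge\langle z_1\cdots z_{j-1}\,1\,0\cdots0\rangle.
\]
Given also $y^1,\dots,y^m\in\two^n$, the \emph{record} $\rec(z,y)$ is
$y^j$ for the largest $j$ with $z_j=1$. If $z=0^m$, it is $0^n$.

\begin{lemma}\label{lem:record}
Let $x=\rec(z,y)$. Suppose that, for every $j$,
\begin{equation}\label{eq:record}
 z_j=V_j(z_1,\dots,z_{j-1},y^j),
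 \qquad\text{and}\qquad y^j=S(x)\ \text{ if }z_j=0.
\end{equation}
Then $x$ is a local maximum of $f$.
\end{lemma}

\begin{proof}
We have $f(x)\ge\langle z\rangle$. This is trivial if $z=0^m$, and
otherwise it is the test $V_j$ for the largest $j$ with $z_j=1$. If $x$
is not a local maximum, then $f(S(x))>\langle z\rangle$. Let $j$ be the
first position at which the binary expansions of these two numbers
differ. Then $z_j=0$ and $V_j(z_1,\dots,z_{j-1},S(x))=1$. The second part
of \eqref{eq:record} gives $y^j=S(x)$, and the first then gives $z_j=1$,
a contradiction.
\end{proof}

\subsection{Gates, wires and switches}

We now describe a network designed to enforce \eqref{eq:record}. Its
elements are gates, wires, junctions and switches. Later sections
translate each element into conditions.

A \emph{gate} has one or two inputs. Each input is a gate, the negation
of a gate, a wire or a switch. The gate is meant to equal the conjunction
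of its inputs, and is called a \emph{copy} if it has one input. A gate is
\emph{read} when it serves as an input of a gate, as the source of a
wire, or as a control, in the senses defined below. We require that
\begin{equation}\label{eq:fanout}
 \parbox{0.8\textwidth}{every gate is read at most once, except that a
 copy may instead be read by exactly two copies.}
\end{equation}
Every Boolean circuit can be put in this form with a linear increase in
size, by inserting trees of copies.

For each $j\le m$ there is a \emph{register}, made of \emph{switches}
$y^j_1,\dots,y^j_n$ and an acyclic circuit of \emph{wires} and
\emph{junctions}. A junction has one of three forms. A \emph{fork} has
one incoming wire, whose value it takes, and two outgoing wires. An
\emph{and-junction} or \emph{or-junction} has two incoming wires, whose
conjunction or disjunction it takes, and one outgoing wire. The
\emph{source} of a wire of register $j$ is one of the following:
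\begin{itemize}[leftmargin=*]
\item a junction of the register;
\item a literal $y^j_i$ or $\neg y^j_i$, each of which is the source of
  exactly one wire;
\item a gate carrying $z_i$ for some $i<j$, or the negation of that gate.
\end{itemize}
Each wire enters at most one junction or gate. The register has output
wires $e^j_0,\dots,e^j_n$ such that, if every wire has the value of its
source, then
\begin{equation}\label{eq:outputs}
 e^j_0=V_j(z_1,\dots,z_{j-1},y^j),\qquad e^j_i=y^j_i\quad(1\le i\le n).
\end{equation}
To obtain such a register, start from a circuit for $V_j$, compute every
intermediate value and its negation by De Morgan's laws, and distribute
the values by forks. Fix a topological order of the wires and junctions
in each register.

The gates of the network form three groups.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The gate $z_j$ is a copy of $e^j_0$. A tree of copies carries its
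  value wherever it is needed.
\item For $1\le i\le n$, the gate $r^j_i$ is the conjunction of $e^j_i$
  and a gate carrying $z_j$. From these gates and the bits $z_j$, a
  circuit computes the \emph{target}
  \[
    t=S(\rec(z,r)).
  \]
  Each switch $y^j_i$ has its own \emph{control}, a gate carrying $t_i$.
\item Each switch $y^j_i$ has a \emph{sensor} $s^j_i$, which is a copy of
  it. From the sensors, the target and the bits $z_j$, circuits compute
  the \emph{modes} $M_j$, where
  \begin{equation}\label{eq:mode}
    M_j=1\quad\Longleftrightarrow\quad z_j=1\ \text{ or }\ s^j=t.
  \end{equation}
  Each wire of register $j$ has its own \emph{control}, a gate carrying
  $M_j$.
\end{enumerate}
The whole network can be constructed in polynomial time. The only gates
with a wire of register $j$ as an input are $z_j$ and the $r^j_i$.

\begin{definition}
An assignment of Boolean values to the gates, wires and switches is
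\emph{settled} if the following hold.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item Every gate equals the conjunction of its inputs.
\item If $M_j=1$, then every wire of register $j$ has the value of its
  source.
\item If $M_j=0$, then $y^j=t$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:settled}
In a settled assignment, $\rec(z,y)$ is a local maximum of $f$.
\end{proposition}

\begin{proof}
By (S1), we have $s^j=y^j$, and \eqref{eq:mode} holds. If $M_j=0$, then
(S3) gives $s^j=t$, contrary to \eqref{eq:mode}. Hence $M_j=1$ for all
$j$. Now (S2) gives \eqref{eq:outputs}, and so the first part of
\eqref{eq:record}. It also gives $r^j=y^j$ whenever $z_j=1$. Therefore
$t=S(\rec(z,y))$. Finally, if $z_j=0$, then $M_j=1$ and \eqref{eq:mode}
imply $y^j=t$. This is the second part of \eqref{eq:record}, and
Lemma~\ref{lem:record} applies.
\end{proof}

It remains to find lists of conditions whose local optima are all
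settled. The map taking solutions back will always be $\rec(z,y)$.

\section{Dominant clauses forcing a settled assignment}\label{sec:clauses}

\subsection{The order of the list}

In both realizations, the list is the concatenation of the layers
\begin{equation}\label{eq:layers}
 \mathcal R_1,\ \mathcal Z_1,\ \mathcal R_2,\ \mathcal Z_2,\ \dots,\
 \mathcal R_m,\ \mathcal Z_m,\quad
 \mathcal T,\quad \mathcal Y,\quad \mathcal M,\quad \mathcal W.
\end{equation}
The layer $\mathcal R_j$ contains the \emph{supports} of register $j$,
which prevent a wire from being on without justification. The layers
$\mathcal Y$ and $\mathcal W$ contain the \emph{drives}, which push the
switches and the wires towards their controls.

The other layers contain the gates. The gate $z_j$ and its tree of copies
lie in $\mathcal Z_j$, group (b) lies in $\mathcal T$, and group (c) lies
in $\mathcal M$. Within a layer, gates are listed in topological order. A
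gate $g$ with inputs $\ell,\ell'$ is a Boolean variable, and contributes
the consecutive clauses
\begin{equation}\label{eq:gate}
 g\imp\ell,\qquad g\imp\ell',\qquad g.
\end{equation}
For a copy, the second clause is omitted.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Every local optimum satisfies \textup{(S1)}.
\end{lemma}

\begin{proof}
The clauses \eqref{eq:gate} precede every other condition mentioning $g$.
Indeed, a gate in $\mathcal Z_j$ is read only by later gates or in
$\mathcal R_{j'}$ with $j'>j$. A gate in $\mathcal T$ is read only by
later gates or in $\mathcal Y$, and a gate in $\mathcal M$ only by later
gates or in $\mathcal W$.

If $g=1$ and an input is false, changing $g$ repairs one of the
implications in \eqref{eq:gate} and breaks neither of them. If $g=0$ and
all inputs are true, changing $g$ repairs the clause $g$ and again breaks
neither implication. Both cases contradict \eqref{eq:rule}.
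\end{proof}

In particular, at a local optimum,
\begin{equation}\label{eq:released}
 M_j=0\quad\Longrightarrow\quad z_j=r^j_1=\dots=r^j_n=0.
\end{equation}

\subsection{Wires and switches}

Each switch is a Boolean variable. Each wire $w$ is represented by two
Boolean variables, its \emph{tail} $w^-$ and its \emph{head} $w^+$. The
value of the wire is $w^+$, and this is the variable used when $w$ is an
input of a gate. The layer $\mathcal R_j$ runs through the wires of
register $j$ in topological order. For each wire it lists the supports
\begin{equation}\label{eq:support}
 \begin{array}{ll}
 w^-\imp\ell, & \text{if the source is a literal }\ell,\\[2pt]
 w^-\imp a^+, & \text{if it is a fork entered by }a,\\[2pt]
 w^-\imp a^+,\quad w^-\imp b^+, & \text{if it is an and-junction entered by }a,b,\\[2pt]
 w^-\imp a^+\vee b^+, & \text{if it is an or-junction entered by }a,b,
 \end{array}
\end{equation}
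followed by the \emph{link} $w^+\imp w^-$. A wire $w$ with control $\mu$
contributes to $\mathcal W$ the drives
\begin{equation}\label{eq:wire-drive}
 \mu\imp w^-,\qquad \mu\imp w^+,\qquad \neg w^-,\qquad \neg w^+,
\end{equation}
in this order. A switch $y$ with control $\tau$ contributes to
$\mathcal Y$ the drives
\begin{equation}\label{eq:switch-drive}
 \tau\imp y,\qquad \neg y,
\end{equation}
in this order. Let $\Phi$ be the resulting list of clauses.

\begin{proposition}\label{prop:boolean}
Every local optimum of $\Phi$ is settled.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rigidity} gives (S1).

All supports and links are true. If a support of $w$ were false, setting
$w^-=0$ would repair it. This can break only the link and a drive of $w$,
which come later. If the link were false, setting $w^+=0$ would repair
it. This can break only a drive, supports of later wires, and a clause of
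$z_j$ or $r^j_i$, all of which come later. Thus a wire with a false source
has $w^-=w^+=0$.

Suppose that $M_j=1$ and that the source of a wire $w$ of register $j$ is
true. If $w^-=0$, changing it repairs $\mu\imp w^-$. The variable $w^-$
occurs negatively only in its supports, which stay true, and in the later
clause $\neg w^-$. Hence $w^-=1$. Likewise $w^+$ occurs negatively only
in the link and in $\neg w^+$, so $w^+=1$. This proves (S2).

Now suppose that $M_j=0$. Order the tails and heads of register $j$
topologically, with each tail just before its head. Assume that one of
them equals $1$, and let $v$ be the last such variable. Every clause in
which $v$ occurs positively is an implication. Its premise is a later
tail or head, one of the gates in \eqref{eq:released}, or a control
carrying $M_j$. All these are $0$. Setting $v=0$ therefore breaks nothing
and repairs $\neg v$, a contradiction. So all tails and heads of the
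register are $0$.

Let $y$ be a switch of register $j$, with control $\tau$. The supports
mentioning $y$ have false premises, so changing $y$ cannot break them. If
$\tau=1$ and $y=0$, the change repairs $\tau\imp y$ and breaks only
$\neg y$. If $\tau=0$ and $y=1$, it repairs $\neg y$ and can break only a
clause of the sensor, which lies in $\mathcal M$. By \eqref{eq:rule},
neither case occurs. This proves (S3).
\end{proof}

\subsection{Counting occurrences}

\begin{proposition}\label{prop:count}
The clauses of $\Phi$ have length at most three, and each variable occurs
in at most five of them. They can be partitioned into blocks so that each
block involves at most three variables and each variable lies in at most
two blocks.
\end{proposition}

\begin{proof}
The bound on length is clear. A gate occurs in at most three clauses of
its own, and in at most two others by \eqref{eq:fanout}. A tail occurs in
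at most two supports, one link and two drives. A head occurs in one link,
two drives, and at most two clauses belonging to the junction or gate
that it enters. A switch occurs in two supports, two drives and one clause
of its sensor.

Form the following blocks.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item For each wire, take its link and its four drives. These involve its
  tail, head and control.
\item For each switch, take its drives and the clauses of its sensor.
  These involve the switch, its control and its sensor.
\item For each junction, switch or gate from which wires leave, take the
  supports of those wires. The variables are two heads and a tail, a head
  and two tails, a switch and two tails, or a gate and a tail.
\item For each gate other than a sensor, take its clauses
  \eqref{eq:gate}. Merge the blocks of two copies which read the same copy.
\end{enumerate}
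Each block involves at most three variables. A tail lies in one block of
type (1) and one of type (3), and a switch in one of type (2) and one of
type (3). A head lies in the block of its wire and in at most one block
belonging to the element it enters. A gate lies in the block containing
its own clauses and, by \eqref{eq:fanout}, in at most one other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Propositions~\ref{prop:settled}, \ref{prop:boolean} and~\ref{prop:count}
give a $\PLS$-reduction to $\Lex(3,5)$. Replace each block by one
constraint, whose value is the total weight of its true clauses. The
objective function is unchanged, and the result is an instance of
$(3,2,2)$-$\MCA$ with entries of polynomial length.
\end{proof}

\section{Binary constraints on three values}\label{sec:ternary}

With binary constraints and three occurrences, a junction has no room for
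a control of its own. We use the third value to pass the control along
the wires. A similar device makes room for the sensor of a switch.

\subsection{The conditions}

Keep the layers \eqref{eq:layers} and the gate clauses \eqref{eq:gate}.
Each wire $w$ and each junction $o$ is now a single variable with values
in $\{0,1,2\}$. A wire counts as true when $w\ne0$, and this is the
condition used when it is an input of a gate. Each switch $y$ remains
Boolean, and receives a \emph{helper} $h\in\{0,1,2\}$.

The layer $\mathcal R_j$ begins with the condition
\begin{equation}\label{eq:helper}
 h=0\imp y=0
\end{equation}
for each switch of the register. It continues with the following
supports, taking the wires and junctions in topological order.
\begin{itemize}[leftmargin=*]
\item A wire has the support $w\ne0\imp\sigma$. Here $\sigma$ is $o\ne0$
  if the source is a junction $o$, and is $h=0$ if the source is the
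  negation of a switch with helper $h$. Otherwise $\sigma$ is the source
  literal itself.
\item A fork or and-junction has the support $o\ne0\imp a\ne0$ for each
  incoming wire $a$.
\item An or-junction entered by $a,b$ has the supports $o=1\imp a\ne0$
  and $o=2\imp b\ne0$.
\end{itemize}
A switch with control $\tau$ contributes to $\mathcal Y$, in this order,
\begin{equation}\label{eq:ternary-switch}
 \tau\imp h=2,\qquad \neg\tau\imp h\ne2,\qquad \neg\tau\imp h\ne1,\qquad
 h=2\imp y=1,\qquad y=0.
\end{equation}
A wire with control $\mu$ contributes to $\mathcal W$, in this order,
\begin{equation}\label{eq:ternary-wire}
 \mu\imp w=2,\qquad \neg\mu\imp w\ne2,\qquad w\ne1.
\end{equation}
After the drives of all wires, each junction contributes to $\mathcal W$
\begin{equation}\label{eq:ternary-junction}
 a=2\imp o\ne0\quad\text{for each incoming wire }a,
 \qquad\text{and then}\qquad o=0.
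\end{equation}
Call this list $\Psi$. Lemma~\ref{lem:rigidity} and \eqref{eq:released}
apply to it without change.

\subsection{Local optima}

\begin{lemma}\label{lem:helper}
At a local optimum of $\Psi$, all supports are true, and every switch
satisfies $h=0\Leftrightarrow y=0$. If both wires leaving a switch are
$0$, then $y=\tau$.
\end{lemma}

\begin{proof}
The supports of a wire or junction precede all other conditions that
mention it, and they hold when it equals $0$. By \eqref{eq:rule}, none of
them is false. Similarly, \eqref{eq:helper} is the first condition
mentioning $y$ and holds when $y=0$, so it is true.

Suppose that $y=0$ and $h\ne0$. If $h=2$, setting $y=1$ repairs
$h=2\imp y=1$ and breaks only the later condition $y=0$. If $h=1$ and
$\tau=1$, setting $h=2$ repairs $\tau\imp h=2$ and breaks only
$h=2\imp y=1$. If $h=1$ and $\tau=0$, setting $h=0$ repairs
$\neg\tau\imp h\ne1$ and breaks nothing. Each case contradicts
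\eqref{eq:rule}, which proves the equivalence.

Now let both wires be $0$, so that no change of $h$ or $y$ can break
their supports. If $\tau=1$ and $y=0$, then $h=0$. Setting $h=2$ repairs
$\tau\imp h=2$ and breaks only $h=2\imp y=1$. If $\tau=0$ and $y=1$, then
$h\in\{1,2\}$. For $h=2$, setting $h=1$ repairs $\neg\tau\imp h\ne2$ and
breaks only $\neg\tau\imp h\ne1$. For $h=1$, setting $y=0$ repairs the
condition $y=0$ and can break only a clause of the sensor. All these
changes are excluded by \eqref{eq:rule}. Hence $y=\tau$.
\end{proof}

\begin{proposition}\label{prop:ternary}
Every local optimum of $\Psi$ is settled.
\end{proposition}

\begin{proof}
We already have (S1). Suppose that $M_j=1$. We show, along the
topological order of register $j$, that a wire equals $2$ if its source
is true and $0$ otherwise, and that a junction variable is nonzero
exactly when the junction is true.

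Consider a wire $w$. By Lemma~\ref{lem:helper} and induction, the
condition $\sigma$ in its support holds exactly when its source is true.
If the source is false, the support gives $w=0$. If it is true and
$w\ne2$, setting $w=2$ repairs $\mu\imp w=2$. This can break only a later
condition, from \eqref{eq:ternary-junction}. So $w=2$.

Consider a junction $o$. If it is false, its supports give $o=0$. If it
is true, then some incoming wire $a$ equals $2$ by induction, and some
nonzero value of $o$ satisfies its supports. Were $o=0$, moving to that
value would repair $a=2\imp o\ne0$ and break only the later condition
$o=0$. This completes the induction and proves (S2).

Suppose next that $M_j=0$. No wire of register $j$ equals $2$, since
lowering it to $1$ would repair $\neg\mu\imp w\ne2$ and break only
$w\ne1$. Assume that some wire or junction of the register is nonzero,
and take the last one. If it is a wire, it equals $1$. Whatever it enters
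is $0$, by its choice or by \eqref{eq:released}. Setting it to $0$ then
repairs $w\ne1$ and breaks nothing. If it is a junction, its outgoing
wires are $0$ and no incoming wire is $2$. Setting it to $0$ then repairs
$o=0$ and breaks nothing. Both cases are impossible, so all wires of the
register are $0$. Lemma~\ref{lem:helper} now gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Every condition of $\Psi$ involves at most two variables. Call two
variables adjacent if they share a condition. A gate has at most three
neighbours by \eqref{eq:fanout}, and a junction is adjacent to its three
wires. A wire is adjacent to one variable at its source, to its control,
and to at most one element that it enters. A switch is adjacent to its
helper, its sensor and the wire for its positive literal. A helper is
adjacent to its switch, the control of that switch and the wire for the
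negative literal.

Thus each variable has between one and three neighbours. Add up the
weights of the conditions on each adjacent pair to form one constraint,
and add each unary condition to one constraint containing its variable.
This is an instance of $(2,3,3)$-$\MCA$ with the objective function of
$\Psi$. Propositions~\ref{prop:settled} and~\ref{prop:ternary} complete
the reduction.
\end{proof}

\section{A positive theorem for four occurrences}\label{sec:four}

We prove Theorem~\ref{thm:four} under a weaker hypothesis. Say that a
list of clauses is \emph{one-sided} if, for each variable, all its
occurrences after the third have the same sign. The value of $x$ which
makes those occurrences true is its \emph{preferred value}. If $x$ has at
most three occurrences, let its preferred value be $0$. Any list with at
most four occurrences per variable is one-sided.

\subsection{Freezing at the third occurrence}

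The algorithm relies on a known fact \cite{To84}, whose proof we recall.

\begin{lemma}\label{lem:twice}
If each variable occurs in at most two clauses, then one can decide
satisfiability, and find a satisfying assignment if there is one, in
polynomial time.
\end{lemma}

\begin{proof}
If a variable occurs with only one sign, delete its clauses. If it occurs
once with each sign, replace the two clauses by their resolvent, which is
discarded if it is a tautology. Either step preserves satisfiability and
unsatisfiability, removes a variable, and increases no occurrence count.
The process ends with an empty clause or with no clauses. An assignment
is found by fixing the variables one at a time.
\end{proof}

Let $C_1,\dots,C_N$ be one-sided. We maintain a set $A$ of
\emph{accepted} clauses and a partial assignment $\rho$, whose variables
are \emph{frozen}. Both are initially empty. Stage $s$, for
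$s=1,\dots,N$, has two steps.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Add $C_s$ to $A$ if $\rho$ extends to an assignment satisfying
  $A\cup\{C_s\}$. Otherwise \emph{reject} $C_s$.
\item Take in turn each variable $x$ whose third occurrence is in $C_s$.
  Freeze $x$ to its preferred value if some extension of $\rho$
  satisfying $A$ gives it that value. Otherwise freeze it to the other
  value.
\end{enumerate}
Both steps preserve the fact that $\rho$ extends to an assignment
satisfying $A$. After stage $N$, output such an extension $\alpha$.

\begin{lemma}\label{lem:time}
The algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
During stage $s$, every unfrozen variable occurs in at most two of
$C_1,\dots,C_{s-1}$. Each test asks whether some extension of a partial
assignment containing $\rho$ satisfies certain of these clauses, and
possibly $C_s$. If $C_s$ is required, try each of its literals as a true
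one. Substituting the assigned values leaves an instance of
Lemma~\ref{lem:twice}. The same lemma finds $\alpha$, since at the end
every unfrozen variable occurs at most twice in the whole list.
\end{proof}

\subsection{Local optimality}

\begin{proposition}\label{prop:algorithm}
The assignment $\alpha$ is locally optimal.
\end{proposition}

\begin{proof}
Suppose that changing a variable $x$ gives a better assignment $\alpha'$.
Let $C_s$ be the first clause on which $\alpha$ and $\alpha'$ differ. It
contains $x$, is true under $\alpha'$, and is false under $\alpha$. In
particular, it was rejected. Moreover, $\alpha'$ satisfies every accepted
clause before $C_s$, and agrees with $\rho$ on every frozen variable
other than $x$.

If $C_s$ is one of the first three clauses containing $x$, then $x$ was
not yet frozen when $C_s$ was tested. So $\alpha'$ passes the test in
step (1), and $C_s$ would have been accepted.

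Otherwise $x$ was frozen at a stage $s'<s$. The literal of $x$ in $C_s$
is true under $\alpha'$, so $\alpha'$ gives $x$ its preferred value. It
also satisfies all clauses accepted up to stage $s'$ and respects all
variables frozen before $x$. Hence step (2) froze $x$ to its preferred
value. This gives $\alpha(x)=\alpha'(x)$, a contradiction.
\end{proof}

Lemma~\ref{lem:time} and Proposition~\ref{prop:algorithm} prove
Theorem~\ref{thm:four}.

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
For \textup{(i)}, the case $k=2$ is the greedy algorithm of the
introduction, and the case $q\le4$ is Theorem~\ref{thm:four}. Every other
case contains $\Lex(3,5)$.

For \textup{(ii)}, suppose first that $p=q=2$. The constraints then form
disjoint paths and cycles, on which dynamic programming finds a global
optimum. If $p\ge3$, apply Theorem~\ref{thm:main}\textup{(ii)}. In the
remaining case $p=2$, $q\ge3$ and $r\ge3$, so
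Theorem~\ref{thm:main}\textup{(iii)} applies. In both hard cases, domains
are enlarged by duplicating values.
\end{proof}

\section{Scope and approximation}\label{sec:scope}

\subsection{The role of the fifth occurrence}

The head of a wire entering a fork occurs in three early clauses, and
then in two drives of opposite signs. The algorithm of
Section~\ref{sec:four} shows that this pattern is essential. Unless all
of $\PLS$ is solvable in polynomial time, hard instances must contain
variables that occur with both signs after their third occurrence.

Corollary~\ref{cor:classification} does not cover $p=r=2$, and we prove
nothing new for that case. In particular, we do not determine the
complexity of $(2,3,2)$-$\MCA$. The algorithm depends on
\eqref{eq:dominance}, so it says nothing about Max-SAT with arbitrary
weights and three or four occurrences. Finally, our reductions control
local optima and not improving sequences. We do not claim that they are
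tight in the sense of \cite{SY91}.

\subsection{Approximate equilibria}

In a congestion game, each player chooses one of several sets of
resources. A resource has a nondecreasing delay which depends on its
number of users, and a player pays the sum of the delays of the chosen
resources. For $\beta\ge1$, a profile is a \emph{$\beta$-approximate
equilibrium} if no player has a deviation whose cost is less than
$1/\beta$ times the current cost. Finding one is in $\PLS$, by
Rosenthal's potential \cite{Ro73}. Skopalik and V\"ocking \cite{SV08}
proved it $\PLS$-complete, and Scheder and Tantow \cite{ST25} observed
that such hardness follows from lexicographic costs. Our occurrence bound
makes the games sparse.

\begin{corollary}
For every integer $\beta\ge1$, finding a $\beta$-approximate equilibrium
of a congestion game is $\PLS$-complete, even if each player has two
strategies which together use at most five resources, and each resource
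is available to at most three players.
\end{corollary}

\begin{proof}
Take an instance of $\Lex(3,5)$, with the variables as players and the
clauses as resources. A player choosing a truth value uses the clauses in
which its literal is then false. The delay of $C_s$ is $(\beta+1)^{N-s}$
when all its variables use it, and is zero otherwise. Each player thus
pays for the false clauses that contain it.

Suppose that changing $x$ is a lexicographic improvement, and that $C_s$
is the first clause whose value changes. Before the change, $x$ pays at
least $(\beta+1)^{N-s}$. Afterwards it pays only for clauses which the
change broke. These come after $C_s$, so their delays sum to less than
$(\beta+1)^{N-s}/\beta$. Hence every $\beta$-approximate equilibrium is a
local optimum.
\end{proof}

\section*{Use of AI tools}

This paper, including its proofs, was written by Claude, an AI model made
by Anthropic. No argument depends on a computer calculation.

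\end{document}
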